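# Universality of Fused UST Branches and the Full $c=-2$ Kac Table

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scaling limits of connection probabilities for fused boundary-to-boundary branches in the uniform spanning tree (UST) are universal. Karrila, Lafay, Peltola, and Roussillon found these limits on the square lattice, for a wired boundary that is straight near the marked points. We show that, on arbitrary planar networks, they follow from the convergence of an averaged boundary two-point function. This covers rough domains, isoradial graphs, random conductances, endpoints merging at any rate, and alternating wired and free boundary arcs.

Branches may also be fused where the boundary condition changes. The limits then realize every weight in the Kac table at central charge $c=-2$. We prove that they are positive and linearly independent and that they satisfy all the Belavin–Polyakov–Zamolodchikov (BPZ) equations. We also evaluate the structure constants of the first row. The main tool is total positivity.

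## 1. Introduction

Conformal field theory (CFT) predicts that several critical interfaces leaving the boundary at almost the same place are described by a degenerate field. Their connection probabilities should then obey the BPZ differential equations [BPZ84]. For branches of the wired UST, Karrila, Lafay, Peltola, and Roussillon confirmed this for the first row of the Kac table [KLPR25, Theorems 1.2 & 1.3].

Their convergence proof needs the discrete excursion kernel to converge together with its tangential differences, up to an order that grows with the number of fused branches. It is therefore carried out on the square lattice, along straight pieces of boundary. Such input is not available along a rough boundary or in a disordered medium.

We show that this input is unnecessary. Planarity forces the excursion kernel to be totally nonnegative, and this property alone turns averaged convergence of the kernel into convergence of all fused connection probabilities (Theorems 1.2 & 1.3). The argument also works where a wired arc meets a free one. These points supply the weights missing from the first row (Theorem 1.4).

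### 1.1. CFT framework and earlier work

The Kac weights at $c=-2$ are $h_{r,s}=((2s-r)^2-1)/8$, with $r,s\ge1$. They form the set $\{(n^2-1)/8:n\in\mathbb Z_{\ge0}\}$. The first row $0,1,3,6,\dots$ gives the odd $n$, and the second row $-\frac18,\frac38,\frac{15}8,\dots$ gives the even $n$. The other rows repeat these values.

Unfused connection probabilities were computed in [KW11, KKP20] from Fomin's identity [Fom01], and [KKP20] also treats pairs of fused endpoints. Karrila [Kar20, Theorem 2.2] proved that the conditional probabilities of unfused link patterns converge on wired isoradial graphs, without boundary regularity. Two groups of fused endpoints on the half-plane square lattice were studied in [NP22]. The weight $-\frac18$ and its second order equation appear in the work of Liu, Peltola, and Wu on UST Peano curves [LPW25]. For predictions on several curves at a change of boundary condition, see [Kos07].

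We know of no earlier scaling limit for general fused patterns in rough domains, in random media, or at changes of boundary condition.

### 1.2. UST framework

A *network* is a finite graph drawn without crossings in the closed half-plane $\overline{\mathbb H}$, meeting $\mathbb R$ exactly in its *boundary vertices*. Each boundary vertex has a single edge $e$, called a *boundary edge*, whose other endpoint $e^\circ$ is interior. The position of $e$ is that of its boundary vertex.

Edges carry conductances $c(e)>0$, except that a boundary edge may have conductance zero. Such an edge is *free*, and the other boundary edges are *wired*. Every component is assumed to contain a wired edge. We identify all boundary vertices and choose a spanning tree with probability proportional to $\prod c(e)$. We call it the UST.

Let $\mathsf G$ be the inverse of the weighted Laplacian on the interior vertices, with zero boundary values. Put $\mathsf K(e,e')=\mathsf G(e^\circ,e'^\circ)$, and extend $\mathsf K$ bilinearly to signed measures on the boundary edges.

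Let $\mathsf{LP}_N$ be the set of planar pairings of $\{1,\dots,2N\}$, and let $e_1,\dots,e_{2N}$ be boundary edges numbered from left to right. For $\alpha\in\mathsf{LP}_N$, the event $\mathrm{Conn}(\alpha)$ requires that, for every link $\{a,b\}\in\alpha$ with $a$ odd, the branch from $e_a^\circ$ reaches the boundary through $e_b$.

Given *valences* $\varsigma=(s_1,\dots,s_d)\in\mathbb Z_{\ge0}^d$ with sum $2N$, we split the indices into consecutive groups of sizes $s_j$. We write $(j,k)$ for the $k$th index of group $j$. The set $\mathsf{LP}_\varsigma\subset\mathsf{LP}_N$ consists of the patterns with no link inside a group.

### 1.3. Main results: connection probabilities and boundary correlations

#### 1.3.1. Scaling limit setup

Fix marked points $x=(x_1<\dots<x_d)$. Among the intervals $(x_j,x_{j+1})$, choose $\nu\ge0$ *free arcs* $I_1,\dots,I_\nu$ with disjoint closures. The rest of the boundary is wired. The endpoints of the free arcs are called *junctions*, and the other marked points are *ordinary*. Put $\theta_j=\frac12$ if $x_j$ is a junction and $\theta_j=0$ otherwise.

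Let $\mathscr G$ be the Green's function of $-\Delta$ in $\mathbb H$, with Dirichlet conditions on the wired set and Neumann conditions on the free arcs. The *boundary datum* of a function is its inward normal derivative at wired points and its value at free points. Let $\mathscr K(y,y')$ be the boundary datum of $\mathscr G$ in both variables. For $\nu=0$ it equals $1/(\pi(y-y')^2)$.

**Definition 1.1.** A family of networks, indexed by $\delta\to0$, satisfies **(2PT)** if the following holds. There is a dense set $Q\subset\mathbb R\setminus\{x_1,\dots,x_d\}$, and for each $y\in Q$ there are nonnegative measures $\mu_y^\delta$ on the boundary edges whose supports shrink to $y$, such that
$$\mathsf K^\delta(\mu^\delta_y,\mu^\delta_{y'})\longrightarrow\mathscr K(y,y')\qquad\text{for all distinct }y,y'\in Q .$$
We call the measures $\mu_y^\delta$ *probes*.

No rate of convergence is assumed, and there is no condition on degrees or conductances.

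For a symmetric $2N\times2N$ matrix $M$, define $\mathfrak Z_\alpha(M)$ by
$$\operatorname{Pf}\big((t_b-t_a)M_{ab}\big)_{a,b}=\sum_{\alpha\in\mathsf{LP}_N}\mathfrak Z_\alpha(M)\,t^\alpha,\qquad t^\alpha:=\prod_{\{a<b\}\in\alpha}(t_b-t_a).\tag{1.1}$$
Lemma 2.1 shows that this expansion exists and is unique. Define also
$$D_{j,k}f:=\frac{d^{k-1}}{du^{k-1}}\Big(|u-x_j|^{\theta_j}f(u)\Big)\Big|_{u=x_j},$$
where $u$ approaches $x_j$ through wired points. The *pure partition functions* are
$$\mathcal Z_\alpha(x):=\mathfrak Z_\alpha(\mathscr M),\qquad \mathscr M_{(i,k),(j,l)}:=(D_{i,k}\otimes D_{j,l})\mathscr K\quad(i\ne j),\qquad\alpha\in\mathsf{LP}_\varsigma,\tag{1.2}$$
with $\mathscr M=0$ inside the groups. For $\nu=0$, they are the functions of [KLPR25].

#### 1.3.2. Convergence of connection probabilities

A power of $\delta$ cannot serve as normalization in this generality. For each $j$, choose $y_{j,1},\dots,y_{j,s_j}\in Q\cap(x_d,\infty)$ so that the denominator below is nonzero. This is possible by Lemma 3.1. The *amplitude* of group $j$ is
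$$\mathsf a_j^\delta:=\frac{\det\big(\mathsf K^\delta(e^\delta_{j,k},\mu^\delta_{y_{j,l}})\big)_{k,l=1}^{s_j}}{\det\big(D_{j,k}\mathscr K(\cdot,y_{j,l})\big)_{k,l=1}^{s_j}}.\tag{1.3}$$
Up to sign, its numerator is the total weight of $s_j$ disjoint branches from the group to the probes. The amplitude involves neither $\alpha$ nor the edges of the other groups.

**Theorem 1.2.** *Assume (2PT). Let $e^\delta_1,\dots,e^\delta_{2N}$ be distinct wired boundary edges, numbered from left to right, such that the edges of group $j$ tend to $x_j$. Then, for every $\alpha\in\mathsf{LP}_\varsigma$,*
$$\mathbb P^\delta[\mathrm{Conn}(\alpha)]=\prod_{a\text{ even}}c(e_a^\delta)\;\prod_{j=1}^d\mathsf a_j^\delta\;\times\big(\mathcal Z_\alpha(x)+o(1)\big).\tag{1.4}$$
*In particular, along any sequence on which the conditioning event has positive probability,*
$$\mathbb P^\delta\Big[\mathrm{Conn}(\alpha)\,\Big|\,\bigcup_{\beta\in\mathsf{LP}_\varsigma}\mathrm{Conn}(\beta)\Big]\longrightarrow\frac{\mathcal Z_\alpha(x)}{\sum_{\beta\in\mathsf{LP}_\varsigma}\mathcal Z_\beta(x)} .$$

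The hypothesis is also necessary, in the following sense. Suppose that $\nu=0$, that the wired edges become dense, and that (1.4) holds for $N=1$ at all pairs of points, with some positive amplitudes attached to single edges. Then point masses divided by these amplitudes are probes. So the case of one branch implies the case of every fused pattern.

Next we give a large class of lattices satisfying (2PT). Let $\Gamma^\delta$ be weighted graphs with straight edges whose faces tile the plane. We assume two conditions.

* **(GEO)** For some constant $C$, the conductances lie in $[1/C,C]$. Each face is a polygon cut by diagonals into at most $C$ triangles, with sides in $[\delta/C,C\delta]$ and angles at least $1/C$. We write $\hat u$ for the piecewise linear interpolation of $u$.
* **(HOM)** If $u^\delta$ are discrete harmonic in an open set and $\hat u^\delta\to u$ weakly in $H^1_{\rm loc}$, then the currents converge. That is, for every smooth vector field $X$ with compact support in that set,
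$$\sum_{\{v,w\}}c(vw)\,\big(u^\delta(w)-u^\delta(v)\big)\,X(v)\cdot(w-v)\longrightarrow\int\nabla u\cdot X .$$

Both conditions hold on $\delta\mathbb Z^2$ and on isoradial graphs with bounded angles and their standard weights. Indeed, there $c(vw)X(v)\cdot(w-v)$ is the flux of $X$ through the dual edge, up to $O(\delta^2)$, and (HOM) follows by summation by parts. They also hold almost surely for i.i.d. conductances on $\mathbb Z^2$ bounded away from $0$ and $\infty$, after division by the effective conductivity. In that case (HOM) is the homogenization theorem [Koz87, PR01].

Let $\Lambda^\delta$ be the domain enclosed by a simple cycle of $\Gamma^\delta$, and let $\Lambda\subsetneq\mathbb C$ be any simply connected domain. We assume Carathéodory convergence: there are conformal maps $\varphi^\delta:\Lambda^\delta\to\mathbb H$ and $\varphi:\Lambda\to\mathbb H$ with $(\varphi^\delta)^{-1}\to\varphi^{-1}$ locally uniformly. The vertices of the cycle are wired, except along $\nu$ arcs whose images tend to $I_1,\dots,I_\nu$.

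To view this as a network, delete the edges between wired vertices, split each wired vertex into leaves, and attach a free edge to each free vertex. Then apply $\varphi^\delta$ and an arbitrarily small perturbation. These operations do not change the UST.

**Theorem 1.3.** *Under (GEO) and (HOM), these networks satisfy (2PT).*

*Suppose moreover that $\Gamma^\delta=\delta\mathbb Z^2$ with unit conductances, that $\theta_j=0$, and that $\partial\Lambda$ and $\partial\Lambda^\delta$ are horizontal or vertical segments in a fixed neighborhood of $p_j=\varphi^{-1}(x_j)$. Then, for the probes constructed in the proof,*
$$\mathsf a_j^\delta=(1+o(1))\;\delta^{s_j}\,|\varphi'(p_j)|^{s_j(s_j+1)/2}\prod_{k<l}\frac{|e^\circ_{j,l}-e^\circ_{j,k}|}{l-k},\tag{1.5}$$
*where distances are measured in $\Lambda^\delta$.*

For consecutive edges, the last product is $\delta^{s_j(s_j-1)/2}$. With $\nu=0$, formulas (1.4) and (1.5) thus reduce to [KLPR25, Theorem 1.2], written in the covariant form of their Lemma 3.4.

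#### 1.3.3. Degenerate boundary correlation functions

Put $q(z):=\prod_j(z-x_j)^{\theta_j}$ and
$$\Omega(x):=\prod_{i<j}(x_j-x_i)^{\theta_i\theta_j}\;\Big|\det\Big(\int_{I_k}\frac{u^{l-1}\,du}{q(u)}\Big)_{k,l=1}^{\nu-1}\Big|,\qquad h_j:=\frac{(s_j-\theta_j)(s_j-\theta_j+1)}2 .$$
The determinant is $1$ if $\nu\le1$. Up to a constant, $\Omega$ is one of the SLE(8) partition functions of [LPW25]. We have $h_j=h_{1,s_j+1}$ at an ordinary point and $h_j=h_{2,s_j+1}$ at a junction, so every Kac weight occurs. Finally, let
$$\mathcal L^{(j)}_{-m}:=-\sum_{i\ne j}\Big((x_i-x_j)^{1-m}\partial_{i}+(1-m)h_i(x_i-x_j)^{-m}\Big),\qquad\partial_i:=\partial/\partial x_i .$$

**Theorem 1.4.** *The functions $\mathcal C_\alpha:=\Omega\,\mathcal Z_\alpha$, $\alpha\in\mathsf{LP}_\varsigma$, have the following properties on $\{x_1<\dots<x_d\}$.*

* **(PDE)** *Suppose that a polynomial $\mathcal P(L_{-1},L_{-2},\dots)$ creates a singular vector of positive level in the Verma module with $c=-2$ and weight $h_j$. Then $\mathcal P(\mathcal L^{(j)}_{-1},\mathcal L^{(j)}_{-2},\dots)\,\mathcal C_\alpha=0$. In particular, a BPZ equation of order $s_j+1$ holds at each ordinary point, and one of order $2s_j+2$ holds at each junction.*
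* **(COV)** *$\mathcal C_\alpha(x)=\prod_j\phi'(x_j)^{h_j}\,\mathcal C_\alpha(\phi(x_1),\dots,\phi(x_d))$ for every Möbius map $\phi$ of $\mathbb H$ preserving the order of the points.*
* **(POS)** *$\mathcal C_\alpha>0$.*
* **(LIN)** *The functions $\mathcal C_\alpha$ are linearly independent.*

We add one result for $\nu=0$. The structure constants in [KLPR25, Theorem 6.1] were evaluated there in two extreme cases and conjectured to be always nonzero. Theorem 5.1 gives a positive product formula for all of them.

Two limitations remain. All wired arcs are wired to each other, and we evaluate the nonuniversal amplitudes only in the situation of (1.5).

## 2. Discrete connection probabilities and total positivity

This section puts known combinatorics in the form we need. The generating function (1.1) repackages the formulas of [KW11, KKP20], and Pfaffians of this kind are studied in [Kog26]. Lemma 2.1(a) corresponds to [KLPR25, Lemma 2.2]. Lemma 2.2(c) is due to [CIM98, Fom01].

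**Lemma 2.1.** *The expansion (1.1) exists and is unique. Moreover:*

(a) *For $\alpha\in\mathsf{LP}_\varsigma$, $\mathfrak Z_\alpha(M)$ is a polynomial in the entries between different groups, and each of its monomials uses every index once. If $A$ is block diagonal with respect to the groups, then $\mathfrak Z_\alpha(AMA^{T})=\det A\cdot\mathfrak Z_\alpha(M)$.*

(b) *The numbers $\mathfrak Z_\alpha(M)$, $\alpha\in\mathsf{LP}_N$, are characterized by the following relations, one for each splitting of the indices into $a_1,\dots,a_N$ and $b_1,\dots,b_N$:*
$$\det(M_{a_kb_l})_{k,l}=\sum_{\sigma}\operatorname{sgn}(\sigma)\,\mathfrak Z_{\alpha(\sigma)}(M).\tag{2.1}$$
*The sum runs over the permutations for which $\alpha(\sigma):=\{\{a_k,b_{\sigma(k)}\}\}_k$ is planar.*

*Proof.* The Pfaffian is a combination of products $\prod(t_b-t_a)$ over all pairings. The identity
$$(t_3-t_1)(t_4-t_2)=(t_2-t_1)(t_4-t_3)+(t_4-t_1)(t_3-t_2)$$
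lowers the number of crossings, which proves existence.

Now give all the variables of group $j$ a common value $t_j$. This kills $t^\alpha$ for $\alpha\notin\mathsf{LP}_\varsigma$. For $\alpha\in\mathsf{LP}_\varsigma$, the leading monomial of $t^\alpha$ in the lexicographic order $t_d>\dots>t_1$ is $\prod t_j^{r_j}$, where $r_j$ counts the right ends of links in group $j$. Within a group, right ends precede left ends, so the $r_j$ determine $\alpha$. The surviving $t^\alpha$ are therefore independent. For unit valences, this proves uniqueness.

After this specialization, the matrix in (1.1) has zero diagonal blocks, and it transforms by congruence under $A$. This proves (a). Comparing the coefficients of $t_{b_1}\cdots t_{b_N}$ shows that (1.1) is equivalent to the system (2.1). ∎

The inverse Fomin type sums of [KKP20, KLPR25] are obtained by solving (2.1). Hence they coincide with $\mathfrak Z_\alpha$.

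For a family $\eta$ of vertex-disjoint simple paths in the interior, let $c(\eta)$ be the product of its conductances. Let $\mathsf G_\eta$ be the principal submatrix of $\mathsf G$ on its vertices.

**Lemma 2.2.** *Let $e_1,\dots,e_{2N}$ be distinct boundary edges, wired or free, numbered from left to right. Put $M=(\mathsf K(e_a,e_b))$.*

(a) *Summing over the families $\eta$ that join the $e_a^\circ$ according to $\alpha$, we have*
$$\mathfrak Z_\alpha(M)=\sum_\eta c(\eta)\det\mathsf G_\eta\ge0,\qquad\mathbb P[\mathrm{Conn}(\alpha)]=\prod_{a\text{ even}}c(e_a)\cdot\mathfrak Z_\alpha(M).$$

(b) *If $\kappa=(\mathsf K(e_a,e))_a$ for a boundary edge $e$, then $\partial_\varepsilon\mathfrak Z_\alpha(M+\varepsilon\kappa\kappa^T)|_{\varepsilon=0}\ge0$.*

(c) *If distinct boundary edges $e_1,\dots,e_n,e'_n,\dots,e'_1$ are in cyclic order, then $\det(\mathsf K(e_k,e_l'))\ge0$. The inequality is strict exactly when $n$ disjoint paths join the $e_k^\circ$ to the $e_k'^\circ$.*

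*Proof.* By Jacobi's identity and the matrix-tree theorem, $\det\mathsf G_\eta$ is the weight of the spanning forests rooted on $\eta$ and the boundary, divided by the weight of all spanning trees. Thus $\mathbb P[\mathrm{Conn}(\alpha)]$ is the stated multiple of the sum over $\eta$.

The all-minors matrix-tree theorem [Cha82], or Fomin's identity, states that for interior vertices $v_k,v'_l$,
$$\det\big(\mathsf G(v_k,v'_l)\big)=\sum_\sigma\operatorname{sgn}(\sigma)\sum_{\eta:\,v_k\to v'_{\sigma(k)}}c(\eta)\det\mathsf G_\eta .$$
Between boundary edges, only planar pairings occur. So (a) follows from Lemma 2.1(b). In (c), only the identity permutation contributes.

For (b), raise $c(e)$ by $\varepsilon$. This lowers $\mathsf G$ as a quadratic form, so no $\det\mathsf G_\eta$ increases. It also replaces $M$ by $M-\varepsilon\kappa\kappa^T+O(\varepsilon^2)$. Now use (a). ∎

By multilinearity, the inequality in (c) also holds for nonnegative measures whose supports lie on disjoint arcs in the stated order.

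## 3. Scaling limit results

We first describe the continuum kernel near the marked points. We then prove a lemma on convex curves, which replaces all estimates on discrete derivatives.

### 3.1. The continuum kernel

Fractional powers denote principal branches on $\overline{\mathbb H}$. Thus $q$ is real on the wired set and imaginary on the free arcs.

For $\nu=0$, put $B(z,w)=(z-w)^{-2}$. For $\nu\ge1$, consider the Riemann surface of $q$, which has genus $\nu-1$, and its involution $\iota$. It carries a unique symmetric bidifferential $W$ whose only singularity is $dt\,dt'/(t-t')^2$ on the diagonal and whose periods around the free arcs vanish [Fay73]. Put
$$B(z,w)\,dz\,dw:=W(z,w)-W(z,\iota w).$$
In both cases, $B$ has the following properties:

* $q(z)q(w)(z-w)^2B(z,w)$ is a symmetric polynomial of degree at most $\nu$ in each variable;
* $B(z,w)-(z-w)^{-2}$ is regular on the diagonal, away from the junctions;
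* $\int_{I_k}B(z,w)\,dz=0$ for all $k$.

These linear conditions determine $B$. So the polynomial has real coefficients, which depend analytically on $x$.

For wired $y$, consider $P(z,y):=\frac1\pi\operatorname{Im}\int_\infty^zB(\zeta,y)\,d\zeta$. It vanishes on the wired set, has zero normal derivative on the free arcs, and has the Poisson singularity at $y$. It is therefore the normal derivative of $\mathscr G(z,\cdot)$ at $y$. In particular, $\mathscr K=B/\pi$ when both arguments are wired.

Let $B_j(z,w)=(z-w)^{-2}$ if $\theta_j=0$, and otherwise let
$$B_j(z,w)=\frac{(z-x_j)+(w-x_j)}{2(z-x_j)^{1/2}(w-x_j)^{1/2}(z-w)^2}.$$
The local parameter at a junction is $(z-x_j)^{1/2}$. Hence, near $(x_i,x_j)$, there is a convergent expansion
$$B(z,w)-\mathbf 1_{i=j}B_j(z,w)=\sum_{m,n}b^{ij}_{mn}(z-x_i)^{m-1}(w-x_j)^{n-1},\tag{3.1}$$
with $m\in\mathbb Z_{>0}-\theta_i$ and $n\in\mathbb Z_{>0}-\theta_j$.

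Let $\beta_{j,n}(z)$ be the coefficient of $(w-x_j)^{n-1}$ in $B(z,w)$. Then $q\beta_{j,n}$ is rational, with no finite pole other than $x_j$, and $\beta_{j,n}=O(z^{-2})$ at infinity. Near $x_i$,
$$\beta_{j,n}(z)=\mathbf 1_{i=j}\,n(z-x_j)^{-n-1}+\sum_mb^{ij}_{mn}(z-x_i)^{m-1}.\tag{3.2}$$
On such series, $D_{j,k}$ extracts the coefficient with $n=k-\theta_j$ and multiplies it by a nonzero constant independent of $x$.

Call a function of $u$ *basic* if it is $\mathscr K(u,y)$ with $y$ unmarked, or $D_{j,k}\mathscr K(u,\cdot)$. Its *singular point* is $y$ or $x_j$, respectively.

**Lemma 3.1.** (a) *Distinct basic functions are linearly independent on every open interval.*

(b) *If $f$ is basic and $x_i$ is not its singular point, then near $x_i$,*
$$f(u)=\sum_{k\ge1}\frac{D_{i,k}f}{(k-1)!}\,(u-x_i)^{k-1}\times\begin{cases}|u-x_i|^{-\theta_i},&u\text{ wired},\\ |u-x_i|^{1/2}/(k-\frac12),&u\text{ free}.\end{cases}$$

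*Proof.* Each basic function is the boundary datum of a harmonic function $H(z)$, namely $\mathscr G(z,y)$, $P(z,y)$, or $D_{j,k}P(z,\cdot)$. Away from the singular point, $H$ is bounded and satisfies the homogeneous boundary conditions. At the singular point, $\partial_zH$ blows up with exact order $1$, $2$, or $k-\theta_j+1$, respectively. So these harmonic functions are independent. If a combination of them has zero boundary datum on an interval, then it has zero Cauchy data on a subinterval and vanishes. This proves (a).

At an ordinary point, (b) is Taylor's formula. At a junction whose right side is wired, reflection in the coordinate $(z-x_i)^{1/2}$ gives
$$H=\operatorname{Im}\sum_{k\ge1}a_k\frac{(z-x_i)^{k-1/2}}{k-1/2},\qquad a_k\in\mathbb R.$$
Taking boundary data on both sides proves (b). The other type of junction is the mirror image. ∎

### 3.2. A lemma on convex curves

Convergence of convex functions implies convergence of their slopes. The next lemma is a version of this fact of arbitrary order, in the spirit of the theory of Chebyshev systems [Karl68]. Planarity was used in a different way in [YY11] to obtain convergence of Poisson kernels.

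**Lemma 3.2.** *Let $U\subset\mathbb R\setminus\{x_0\}$ accumulate at $x_0$ from both sides, and let $s<n$. Let $\gamma^\delta:U\to\mathbb R^n$ converge pointwise to a map $\gamma$ whose values span $\mathbb R^n$. Let $\gamma_1,\dots,\gamma_s$ and $v_1^\delta,\dots,v_s^\delta$ be two linearly independent families in $\mathbb R^n$. Assume the following for each $r\le s$.*

(i) *There is a positive function $\rho_r$ on $U$ such that, as $u\to x_0$,*
$$\rho_r(u)\,(u-x_0)^{1-r}\,\gamma_1\wedge\dots\wedge\gamma_{r-1}\wedge\gamma(u)\longrightarrow\gamma_1\wedge\dots\wedge\gamma_r .$$

(ii) *Given $u_1<\dots<u_p<x_0<u_{p+1}<\dots<u_{n-r}$ in $U$, with $0\le p\le n-r$, we have for all small $\delta$*
$$\det\big(\gamma^\delta(u_1),\dots,\gamma^\delta(u_p),v_1^\delta,\dots,v_r^\delta,\gamma^\delta(u_{p+1}),\dots,\gamma^\delta(u_{n-r})\big)\ge0 .$$

*Then $\operatorname{span}(v^\delta_1,\dots,v^\delta_s)\to\operatorname{span}(\gamma_1,\dots,\gamma_s)$.*

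*Proof.* The Gram–Schmidt process preserves the spans and (ii). By compactness, it suffices to treat a subsequence along which $v_r^\delta\to v_r$, with $v_1,\dots,v_s$ orthonormal. The inequalities (ii) pass to the limit.

Assume inductively that $v_1,\dots,v_{r-1}$ and $\gamma_1,\dots,\gamma_{r-1}$ have the same span. Let $\omega$ be the wedge product of $n-r-1$ fixed values of $\gamma$. Consider the scalar
$$E(u):=v_1\wedge\dots\wedge v_r\wedge\gamma(u)\wedge\omega .$$
Moving $\gamma(u)$ past $v_1,\dots,v_r$ produces the sign $(-1)^r$. By (ii), the product $(u-x_0)^{-r}E(u)$ therefore has the same weak sign on both sides of $x_0$, for $u$ near $x_0$.

It follows that $\rho_r(u)(u-x_0)^{1-r}E(u)$ has opposite weak signs on the two sides. By (i), it tends to $v_1\wedge\dots\wedge v_r\wedge\gamma_r\wedge\omega$, so this limit is zero.

The possible $\omega$ span $\bigwedge^{n-r-1}\mathbb R^n$. Hence $\gamma_r\in\operatorname{span}(v_1,\dots,v_r)$, which completes the induction. ∎

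### 3.3. Scaling limits of connection probabilities: Proof of Theorem 1.2

We first check that $\mathsf a_j^\delta\ge0$ for small $\delta$. Take wired points $u_1<\dots<u_{s_j}$ of $Q$ near $x_j$. By Lemma 2.2(c) and (2PT), $\det(\mathscr K(u_k,y_{j,l}))$ and the numerator of (1.3) have a common weak sign, fixed by the order of the $y_{j,l}$. Multiply the former by $\prod_k|u_k-x_j|^{\theta_j}/\prod_{k<l}(u_l-u_k)$, and let all $u_k\to x_j$. The limit is a positive multiple of the denominator of (1.3), which proves the assertion.

In the next proposition, the edges need not be wired and their total number need not be even.

**Proposition 3.3.** *Assume (2PT). Let the edges of group $j$ tend to $x_j$, and suppose that all $\mathsf a_j^\delta>0$. Then there are matrices $A_j^\delta$ with $\det A^\delta_j=1/\mathsf a^\delta_j$ such that the signed measures $f^\delta_{j,k}:=\sum_m(A^\delta_j)_{km}\,e^\delta_{j,m}$ satisfy*
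$$\mathsf K^\delta(f^\delta_{i,k},f^\delta_{j,l})\longrightarrow(D_{i,k}\otimes D_{j,l})\mathscr K\qquad\text{for }i\ne j .$$

*Proof.* Define $A_j^\delta$ by the interpolation conditions
$$\mathsf K^\delta(f^\delta_{j,k},\mu^\delta_{y_{j,l}})=D_{j,k}\mathscr K(\cdot,y_{j,l}),\qquad 1\le k,l\le s_j.\tag{3.3}$$
Its determinant is $1/\mathsf a_j^\delta$.

Fix $i$ with $s:=s_i\ge1$. We consider measures $g^\delta_1,\dots,g^\delta_t$ and basic functions $g_1,\dots,g_t$ of one of two kinds:

1. $t=1$, $g_1^\delta=\mu_y^\delta$ and $g_1=\mathscr K(\cdot,y)$, where $y\in Q$ differs from all $y_{i,l}$;
2. $t=s_j\ge1$, $g^\delta_l=f^\delta_{j,l}$ and $g_l(u)=D_{j,l}\mathscr K(u,\cdot)$, where $j\ne i$.

*Claim.* If $\mathsf K^\delta(\mu_u^\delta,g^\delta_l)\to g_l(u)$ for all $l$ and all $u\in Q$ near $x_i$, then $\mathsf K^\delta(f^\delta_{i,k},g^\delta_l)\to D_{i,k}g_l$.

To prove the claim, put $n=s+t$. Associate to each measure $m$ the vector
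$$V^\delta(m):=\big(\mathsf K^\delta(m,\mu^\delta_{y_{i,1}}),\dots,\mathsf K^\delta(m,\mu^\delta_{y_{i,s}}),\mathsf K^\delta(m,g_1^\delta),\dots,\mathsf K^\delta(m,g_t^\delta)\big).$$
Let $U$ be the part of $Q$ in a small interval around $x_i$. Put $\gamma^\delta(u)=V^\delta(\mu_u^\delta)$ and $v_k^\delta=V^\delta(e^\delta_{i,k})$. Let $\gamma=\lim\gamma^\delta$ and $\gamma_k=D_{i,k}\gamma$. We check the hypotheses of Lemma 3.2.

* The coordinates of $\gamma$ are distinct basic functions. So its values span $\mathbb R^n$, by Lemma 3.1(a).
* The first $s$ coordinates of the $v_k^\delta$ and of the $\gamma_k$ form the two invertible matrices in (1.3). So both families are independent.
* Lemma 3.1(b) gives (i). Take $\rho_r=(r-1)!\,|u-x_i|^{\theta_i}$ at wired points and $\rho_r=(r-1)!\,(r-\frac12)|u-x_i|^{-1/2}$ at free points.
* Up to the positive factor $\det A_j^\delta$ in case 2, the determinants in (ii) are minors of $\mathsf K^\delta$ between ordered nonnegative measures near $x_i$ and a fixed list of nonnegative measures on the complementary arc. By Lemma 2.2(c), they all have the same weak sign. This gives (ii), for a suitable orientation of $\mathbb R^n$.

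Thus the span of the $v_k^\delta$ tends to the span of the $\gamma_k$. The latter space is a graph over the first $s$ coordinates. The vector $V^\delta(f^\delta_{i,k})$ lies in the former space, and by (3.3) it shares its first $s$ coordinates with $\gamma_k$. Hence $V^\delta(f^\delta_{i,k})\to\gamma_k$, which proves the claim.

In case 1, the hypothesis of the claim is (2PT). Together with (3.3), this case gives
$$\mathsf K^\delta(f^\delta_{j,l},\mu^\delta_y)\longrightarrow D_{j,l}\mathscr K(\cdot,y)\qquad\text{for all }j,l\text{ and all }y\in Q.$$
This is the hypothesis of the claim in case 2, whose conclusion is the proposition. ∎

It remains to treat groups whose amplitude vanishes.

**Lemma 3.4.** *For small $\delta$, if some $\mathsf a_j^\delta=0$, then $\mathbb P^\delta[\mathrm{Conn}(\alpha)]=0$ for all $\alpha\in\mathsf{LP}_\varsigma$.*

*Proof.* Write $s=s_j$. Add vertices $z_1,\dots,z_s$ to the interior graph, and join $z_l$ to $e^\circ$ for each $e$ in the support of $\mu^\delta_{y_{j,l}}$. By Lemma 2.2(c), there are no $s$ disjoint paths from $\{e^\circ_{j,k}\}_k$ to $\{z_l\}_l$. By Menger's theorem, a set $S$ of fewer than $s$ vertices meets every path between these two sets.

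Suppose that $\mathrm{Conn}(\alpha)$ is possible. Then $s$ disjoint paths lead from group $j$ to other groups. One of them, $\eta$, avoids $S$. Say that it ends in group $i$.

By Lemma 3.1(a), we can fix in advance points $y'_1,\dots,y'_s\in Q$ between $x_i$ and $x_j$ with $\det(\mathscr K(y_{j,l},y'_m))\ne0$. For small $\delta$, (2PT) and Lemma 2.2(c) give $s$ disjoint paths from $z_1,\dots,z_s$ to the probes at these points. One of them avoids $S$, and by planarity it meets $\eta$. So group $j$ is joined to some $z_l$ outside $S$, a contradiction. ∎

*Proof of Theorem 1.2.* If an amplitude vanishes, both sides of (1.4) vanish by Lemma 3.4. Otherwise, let $A^\delta$ be the block diagonal matrix with blocks $A_j^\delta$, and put $M^\delta=(\mathsf K^\delta(e_a^\delta,e_b^\delta))$. Lemma 2.1(a) and Proposition 3.3 give
$$\frac{\mathfrak Z_\alpha(M^\delta)}{\prod_j\mathsf a_j^\delta}=\mathfrak Z_\alpha\big(A^\delta M^\delta(A^\delta)^T\big)\longrightarrow\mathcal Z_\alpha(x).$$
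The entries inside the groups, which we do not control, do not occur here. Lemma 2.2(a) now gives (1.4). The conditional probabilities converge because of (POS), whose proof in Section 4.4 does not use their convergence. ∎

### 3.4. Lattice domains: Proof of Theorem 1.3

We identify $\mathbb H$ with the disc $\mathbb D$ by a Möbius map, so that $\varphi^\delta$ and $\varphi$ take values in $\mathbb D$. Boundary integrals and normal derivatives still refer to $\mathbb R$. Let $\mathcal E^\delta$ be the Dirichlet form of the graph in $\overline{\Lambda^\delta}$.

For a function $u$ on the vertices, put $\tilde u=\hat u\circ(\varphi^\delta)^{-1}$. By (GEO) and conformal invariance, $\mathcal E^\delta(u,u)$ is comparable to $\int_{\mathbb D}|\nabla\tilde u|^2$. For smooth $\Phi$ on $\overline{\mathbb D}$, let $\Phi^\delta$ be the restriction of $\Phi\circ\varphi^\delta$ to the vertices.

*Step 1: images of faces.* Each face $F$ lies in a disc of radius $C'\delta$. Let $B_F$ be the concentric disc of twice that radius. We claim that, for small $\delta$,
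$$\big(\operatorname{diam}\varphi^\delta(F)\big)^2\le C''\operatorname{Area}\varphi^\delta(B_F\cap\Lambda^\delta).\tag{3.4}$$
By the length–area inequality, some intermediate circle has an image whose squared length is at most $2\pi/\log2$ times this area. If that circle lies in $\Lambda^\delta$, its image surrounds $\varphi^\delta(F)$. Otherwise, one of its arcs is a crosscut separating $F$ from $(\varphi^\delta)^{-1}(0)$. A crosscut of $\mathbb D$ of length $\ell$ separates from $0$ a set of diameter $O(\ell)$. This proves (3.4).

The discs $B_F$ have bounded overlap, and $\varphi^\delta\to\varphi$ locally uniformly. Hence (3.4) has three consequences:

* the diameters of the $\varphi^\delta(F)$ tend to zero uniformly;
* $\mathcal E^\delta(\Phi^\delta,\Phi^\delta)$ is bounded;
* for small $\delta$, the edges with an endpoint outside $\varphi^{-1}(\{|z|\le1-\varepsilon\})$ contribute $O(\varepsilon)$ to this energy.

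*Step 2: convergence of energies.* Suppose that the $u^\delta$ are discrete harmonic inside $\Lambda^\delta$ and that $\tilde u^\delta\to U$ weakly in $H^1(\mathbb D)$. Then
$$\mathcal E^\delta(u^\delta,\Phi^\delta)\longrightarrow\int_{\mathbb D}\nabla U\cdot\nabla\Phi.\tag{3.5}$$
To see this, take a cutoff $\chi\in C_c^\infty(\Lambda)$ equal to $1$ on $\varphi^{-1}(\{|z|\le1-\varepsilon\})$. The part of the sum weighted by $\chi$ converges to the corresponding integral, by (HOM) with $X=\chi\nabla(\Phi\circ\varphi)$. The remainder is $O(\sqrt\varepsilon)$, by Step 1 and Cauchy–Schwarz. Now let $\varepsilon\to0$.

*Step 3: smooth averages.* Let $\psi\ge0$ be smooth and supported in a compact interval of $\mathbb R$ that contains no junction. Let $\Psi$ be a smooth extension to $\overline{\mathbb D}$.

If the interval is wired, put $\mu_\psi^\delta(e)=c(e)\Psi^\delta(v)$, where $v$ is the wired endpoint of $e$. If it is free, give the free edge at $v$ the mass $\int\psi\,\tilde{\mathbf 1}_v\,dy$. Put $u^\delta=\mathsf G\mu_\psi^\delta$. Extend it to the wired vertices by $\Psi^\delta$ in the first case and by $0$ in the second.

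In the first case, $u^\delta$ minimizes the energy given its wired values, so its energy is at most that of $\Psi^\delta$. In the second case, $\mathcal E^\delta(u^\delta,f)=\int\psi\tilde f\,dy$ whenever $f$ vanishes at the wired vertices. Taking $f=u^\delta$ and using the trace and Poincaré inequalities again bounds the energy. So $\tilde u^\delta$ is bounded in $H^1(\mathbb D)$.

Let $U$ be a weak limit point. On the wired set, it equals $\psi$ in the first case and $0$ in the second. By (3.5), for smooth $\Phi$ vanishing near the closed wired set, $\int\nabla U\cdot\nabla\Phi$ equals $0$ in the first case and $\int\psi\Phi\,dy$ in the second. Such $\Phi$ are dense among the $H^1$ functions vanishing on the wired set. So $U$ is the unique solution of the mixed boundary problem, namely $\int P(\cdot,y)\psi(y)\,dy$ or $\int\mathscr G(\cdot,y)\psi(y)\,dy$.

Take a second function $\psi_1$ of this kind, with support disjoint from that of $\psi$. If $\psi_1$ is free, then $\mathsf K^\delta(\mu^\delta_\psi,\mu^\delta_{\psi_1})=\int\psi_1\tilde u^\delta\,dy$. If both are wired, summation by parts gives $\mathsf K^\delta(\mu^\delta_\psi,\mu^\delta_{\psi_1})=-\mathcal E^\delta(u^\delta,\Psi_1^\delta)$ for small $\delta$. By continuity of the trace, (3.5), and symmetry, we obtain in all cases
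$$\mathsf K^\delta(\mu^\delta_\psi,\mu^\delta_{\psi_1})\longrightarrow\iint\psi(y)\,\mathscr K(y,y')\,\psi_1(y')\,dy\,dy'.$$
Let $Q$ be the set of unmarked rationals. For $y\in Q$, take for $\psi$ an approximate identity at $y$ whose width tends to zero sufficiently slowly. A diagonal argument gives (2PT).

*Step 4: straight boundary.* Assume the hypotheses of (1.5), and let $\psi$ be supported to the right of $x_d$. By odd reflection, $u^\delta$ is discrete harmonic with bounded energy in a disc around $p_j$. It therefore converges there with all its difference quotients [CFL28].

We include this convergence in the diagonal argument. Then, along the segment, $e\mapsto\delta^{-1}\mathsf K^\delta(e,\mu^\delta_y)$ converges with all difference quotients to $|\varphi'|\,\mathscr K(\varphi(\cdot),y)$. Here $\varphi$ again maps to $\mathbb H$.

Replace the rows in the numerator of (1.3) by divided differences. A divided difference at arbitrary lattice points is an average of divided differences at consecutive ones. So the numerator equals
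$$\delta^{s_j}\prod_{k<l}\frac{|e^\circ_{j,l}-e^\circ_{j,k}|}{l-k}\;\big(\mathrm{Wr}+o(1)\big),$$
where $\mathrm{Wr}$ is the Wronskian of the functions $|\varphi'|\mathscr K(\varphi(\cdot),y_{j,l})$ at $p_j$. By the chain rule, $\mathrm{Wr}$ is $|\varphi'(p_j)|^{s_j(s_j+1)/2}$ times the denominator of (1.3). This proves (1.5). ∎

## 4. CFT properties of the partition functions

We realize $\mathcal C_\alpha$ as a correlation function of symplectic fermions, twisted at the junctions. These modules and their characters are due to Kausch [Kau00]. For their relation to loop-erased walks, see [BBK08]. This route differs from the inductive fusion of differential equations in [KLPR25].

### 4.1. Fock modules and Ward identities

Let $\mathscr F$ be the exterior algebra on generators $\psi^\pm_{j,-n}$, with $1\le j\le d$ and $n\in\mathbb Z_{>0}-\theta_j$. The generators act by multiplication. For $n>0$, put $\psi^\pm_{j,n}=\pm n\,\partial/\partial\psi^\mp_{j,-n}$, and put $\psi^\pm_{j,0}=0$. The operators
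$$L^{(j)}_n:=\sum_{m\in\mathbb Z-\theta_j}:\!\psi^-_{j,m}\psi^+_{j,n-m}\!:\;-\;\frac{\theta_j}4\mathbf 1_{n=0}$$
define $d$ commuting Virasoro actions with $c=-2$. They commute with the action of $SL_2$ on the upper index [Kau00, Sections 2 & 3]. Put
$$v_j(t):=\prod_{k=1}^{s_j}\big(\psi^+_{j,\theta_j-k}+t\,\psi^-_{j,\theta_j-k}\big).$$

**Lemma 4.1.** *The vector $v_j(t)$ is a highest-weight vector of weight $h_j$ for $L^{(j)}$, and it generates an irreducible module.*

*Proof.* By $SL_2$ symmetry, we may take $t=0$. We work in the subalgebra generated at $x_j$ and drop the index $j$. Put $\ell=s+1$ if $\theta=0$, and $\ell=2s+2$ if $\theta=\frac12$.

Let $\chi_k(p)$ be the trace of $p^{L_0}$ on the monomials with $k$ more factors $\psi^+$ than $\psi^-$. Put $\Pi=\prod_{n\ge1}(1-p^n)^{-1}$. Jacobi's triple product gives
$$\chi_k+\chi_{k+1}=p^{k(k+1)/2}\,\Pi\quad(\theta=0),\qquad\chi_k=p^{k^2/2-1/8}\,\Pi\quad(\theta=\tfrac12).$$
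The $\mathfrak{sl}_2$-highest vectors with $k=s$ therefore form a Virasoro module with character
$$\chi_s-\chi_{s+2}=p^{h}(1-p^\ell)\,\Pi .$$
Its lowest level is spanned by $v(0)$, which is thus a highest-weight vector. The Verma module has character $p^h\Pi$, so its map to this module has a nonzero kernel at level $\ell$.

At $c=-2$, the maximal proper submodule of this Verma module is generated by a single singular vector, at level $\ell$. This is the chain case of the Feigin–Fuchs classification [FF84, IK11]. The kernel contains that vector, so it is the whole maximal submodule. ∎

Define a linear functional $\langle\cdot\rangle$ on $\mathscr F$ by Wick's rule, with $\langle1\rangle=1$ and the pairings
$$\langle\psi^+_{i,-m}\psi^-_{j,-n}\rangle=b^{ij}_{mn},\qquad\langle\psi^+\psi^+\rangle=\langle\psi^-\psi^-\rangle=0 .$$
Write $[v]:=\Omega\langle v\rangle$. A factor of $v_i(t_i)$ and a factor of $v_j(t_j)$ have pairing $(t_j-t_i)b^{ij}_{mn}$. Hence (1.1) gives
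$$[v_1(t_1)\cdots v_d(t_d)]=\lambda\sum_{\alpha\in\mathsf{LP}_\varsigma}\mathcal C_\alpha(x)\,t^\alpha,\tag{4.1}$$
with a constant $\lambda\ne0$ independent of $x$.

Let $\tau(z):=-\lim_{w\to z}\big(B(z,w)-(z-w)^{-2}\big)$. This function is rational, has poles only at the junctions, and is $O(z^{-4})$ at infinity. By (3.1), near $x_j$,
$$\tau(z)=-\frac{\theta_j}{4(z-x_j)^2}-\sum_{m,n}b^{jj}_{mn}(z-x_j)^{m+n-2}.\tag{4.2}$$
We use two classical variational formulas, which are derived in Appendix A:
$$\partial_jb^{ik}_{mn}=\operatorname{Res}_{x_j}\beta_{i,m}\beta_{k,n},\qquad\partial_j\log\Omega=\operatorname{Res}_{x_j}\tau.\tag{4.3}$$

Let $\langle v\rangle_z$ denote the derivative of $\langle v\rangle$ at $\varepsilon=0$ when every $b^{ij}_{mn}$ is replaced by $b^{ij}_{mn}+\varepsilon\beta_{i,m}(z)\beta_{j,n}(z)$.

**Lemma 4.2.** *For $v\in\mathscr F$, the function $R_v(z):=\Omega\,\big(\tau(z)\langle v\rangle+\langle v\rangle_z\big)$ is rational. Its poles are marked points, and it is $O(z^{-4})$ at infinity. Its Laurent expansion at $x_j$ is*
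$$R_v(z)=\sum_n[L^{(j)}_nv]\,(z-x_j)^{-n-2}.$$
*Moreover, $[L^{(j)}_{-1}v]=\partial_j[v]$.*

*Proof.* Since $q^2$ is a polynomial, the first assertions hold for each product $\beta_{i,m}\beta_{k,n}$. They also hold for $\tau$.

Put $\psi^\pm(z)=\sum_n\psi^\pm_{j,n}(z-x_j)^{-n-1}$, and evaluate $\langle:\!\psi^-(z)\psi^+(z)\!:v\rangle$ by Wick's rule. Pairing the two fields with each other, and adding the constant in $L_0^{(j)}$, gives $\tau(z)\langle v\rangle$ by (4.2).

Next, pair $\psi^\pm(z)$ with a generator $\psi^\mp_{i,-m}$ of $v$. Its creation modes contribute through $b$, and its annihilation modes through the anticommutator. By (3.2), the total is $\pm\beta_{i,m}(z)$. So pairing both fields with $v$ replaces one pairing $b^{ik}_{mn}$ by $\beta_{i,m}(z)\beta_{k,n}(z)$. These terms sum to $\langle v\rangle_z$, which proves the expansion.

Finally, $[L^{(j)}_{-1}v]=\operatorname{Res}_{x_j}R_v$. This equals $\partial_j[v]$ by (4.3) and the chain rule. ∎

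### 4.2. Proof of properties (PDE) and (COV) in Theorem 1.4

Suppose that $v$ is a highest-weight vector of weight $h_i$ at each $i\ne j$. For $m\ge1$, the residues of $(z-x_j)^{1-m}R_v(z)$ sum to zero. By Lemma 4.2, this says
$$[L^{(j)}_{-m}v]=\mathcal L^{(j)}_{-m}[v].$$
Iterate this identity, starting from $v=v_1(t_1)\cdots v_d(t_d)$. By Lemma 4.1, $\mathcal P(L^{(j)})v=0$. Taking the coefficient of $t^\alpha$ in (4.1) proves (PDE).

For the same $v$, partial fractions give
$$R_v(z)=\sum_j\Big(\frac{h_j}{(z-x_j)^2}+\frac{\partial_j}{z-x_j}\Big)[v].\tag{4.4}$$
The bound $R_v=O(z^{-4})$ is then infinitesimal Möbius covariance. The Möbius maps of $\mathbb H$ that preserve the order of the points are those with no pole in $[x_1,x_d]$. They form a connected set, so (COV) follows. ∎

### 4.3. Proof of property (LIN) in Theorem 1.4

We adapt the indicial argument of [KLPR25, Section 4]. Suppose that $\sum c_\alpha\mathcal Z_\alpha\equiv0$. Let $x_j$ be an ordinary point with $s_j\ge2$ or a junction with $s_j\ge1$.

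Detach one index from group $j$, and place it at a new point $u$ on a wired side of $x_j$. Let $Y(u,x)$ be the same linear combination of partition functions for the new valences. Expand the row of $u$ by Lemma 3.1(b). By Lemma 2.1(a), the first $s_j-1$ terms contribute nothing. So, with $\xi=s_j-1-\theta_j$,
$$\Omega Y=|u-x_j|^{\xi}\sum_{k\ge0}Y_k(x)(u-x_j)^k ,$$
where $Y_0$ is a multiple of $\sum c_\alpha\mathcal C_\alpha=0$.

The weight at $x_j$ is now $\xi(\xi+1)/2$. With the new weights $h_i$, (PDE) at $u$ reads
$$\Big[\partial_u^2+\sum_i\Big(\frac{2\,\partial_i}{x_i-u}-\frac{2h_i}{(x_i-u)^2}\Big)\Big]\Omega Y=0 .$$
If $Y_k$ is the first coefficient that does not vanish identically, this equation forces $(\xi+k)(\xi+k+1)=\xi(\xi+1)$. Since $\xi\ge-\frac12$, this gives $k=0$, a contradiction. By analyticity, $Y\equiv0$.

Repeating this step yields $\sum c_\alpha\mathfrak Z_\alpha\big(B(u_a,u_b)\big)=0$ for an open set of points $u_1,\dots,u_{2N}$. After multiplication by $\prod q(u_a)$, the left side is rational in the $u_a$. So the relation holds for all positions.

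Let all $u_a$ approach one wired point, and rescale. We obtain the same relation among the functions $\mathfrak Z_\alpha\big((u_a-u_b)^{-2}\big)$. These are independent by [KKP20, Theorem 4.1], so all $c_\alpha=0$. ∎

### 4.4. Proof of property (POS) in Theorem 1.4

Fix $x$ and $u>x_d$, and mark $u$ as an additional point of valence one. Theorem 1.3 provides networks satisfying (2PT).

We can choose groups with positive amplitudes. Indeed, by Lemma 3.1(a), every neighborhood of $x_j$ contains points $u_k\in Q$ with $\det(\mathscr K(u_k,y_{j,l}))\ne0$. For small $\delta$, some edges in the supports of the corresponding probes then have nonzero amplitude. We shrink the neighborhood slowly, and do the same at $u$.

Apply Lemma 2.1(a) and Proposition 3.3 to the inequalities in Lemma 2.2(a,b). With $\kappa_{(j,k)}=D_{j,k}\mathscr K(\cdot,u)$, we obtain
$$\mathcal Z_\alpha(x)\ge0,\qquad\partial_\varepsilon\mathfrak Z_\alpha(\mathscr M+\varepsilon\kappa\kappa^T)\big|_{\varepsilon=0}\ge0 .$$

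Take $v$ as in (4.1). Since $B=\pi\mathscr K$, the coefficient of $t^\alpha$ in $\langle v\rangle_u$ is $\lambda\pi$ times the last derivative. On the other hand, $\Omega\langle v\rangle_u=R_v(u)-\langle v\rangle R_1(u)$. Formula (4.4) applies to $v$, and also to the vector $1$, whose weights are $-\theta_j/4$. Therefore
$$\sum_j\Big(\frac{h_j+\theta_j/4}{(u-x_j)^2}+\frac{\partial_j}{u-x_j}\Big)\mathcal Z_\alpha(x)\ge0\qquad\text{for all }x\text{ and all }u>x_d .$$
By Gronwall's inequality, the zero set of $\mathcal Z_\alpha$ is forward invariant under each flow $\dot x_j=1/(x_j-u)$.

For $d$ distinct values of $u$, these vector fields are linearly independent, by Cauchy's determinant. Composing their flows for small positive times thus reaches an open set. If $\mathcal Z_\alpha$ had one zero, it would vanish on an open set, and hence everywhere by analyticity. This contradicts (LIN). Finally, $\Omega>0$, because the period matrix of a basis of holomorphic differentials is invertible. ∎

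## 5. Asymptotic properties of the partition functions

Let $\nu=0$. Put $h(s)=s(s+1)/2$ and $S(n)=0!\,1!\cdots(n-1)!$. Suppose that $\alpha$ has $m$ links between neighboring points of valences $s$ and $s'$. By [KLPR25, Theorem 6.1], as these points merge,
$$|x_{j+1}-x_j|^{h(s)+h(s')-h(s+s'-2m)}\,\mathcal Z_\alpha\longrightarrow C(s,s',m)\,\mathcal Z_{\hat\alpha}.\tag{5.1}$$
Here $\hat\alpha$ is obtained by removing those links and merging the two groups. Their Propositions 6.2 and 6.4 give
$$C(s,s',0)=\frac{S(s)S(s')}{S(s+s')},\qquad C(s,1,1)=\frac{s!}\pi,\qquad C(s,s,s)>0.$$

**Theorem 5.1.** *For all integers $k,l,m\ge0$,*
$$C(m+k,m+l,m)=\frac{S(k)S(l)}{S(k+l)}\prod_{a=0}^{m-1}\frac{(a+k)!\,(a+l)!\,(2a+1)!\,(2a+2k+2l+2)!}{2\pi\,(2a+2k+1)!\,(2a+2l+1)!}>0 .$$

*Proof.* We insert a point of valence one, as in Teschner's method [Tes95]. Consider the three-point pattern with $a$ links between $x_1,x_2$, with $k$ links between $x_1,x_3$, and with $l$ links between $x_2,x_3$. By (COV), its partition function is a constant $T_a$ times a product of powers of the distances. By (5.1),
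$$T_a=C(a+k,a+l,a)\,C(k+l,k+l,k+l).$$
So it suffices to compute $T_{a+1}/T_a$.

Add a point $u\in(x_1,x_2)$ linked to $x_1$. Use (COV) to send $(x_1,x_2,x_3)$ to $(0,1,\infty)$, and call the resulting function $f(u)$. The second order equation at $u$ becomes Riemann's equation, with exponents

* $a+k+1$ and $-a-k-2$ at $0$,
* $a+l$ and $-a-l-1$ at $1$,
* $k+l+2$ and $1-k-l$ at $\infty$.

By (5.1), $f(u)\sim T_{a+1}(1-u)^{a+l}/(a+l)!$ as $u\to1$. Hence
$$f(u)=\frac{T_{a+1}}{(a+l)!}\,u^{-a-k-2}(1-u)^{a+l}\;{}_2F_1(2l,-2k-1;\,2a+2l+2;\,1-u).$$
Again by (5.1), $f(u)\sim\pi^{-1}(a+k+1)!\,T_a\,u^{-a-k-2}$ as $u\to0$. The Chu–Vandermonde formula gives
$${}_2F_1(2l,-2k-1;\,2a+2l+2;\,1)=\frac{(2a+2k+2)!\,(2a+2l+1)!}{(2a+1)!\,(2a+2k+2l+2)!}.$$
Comparing the two expressions shows that $T_{a+1}/T_a$ is the factor with index $a$ in the stated product. ∎

## Appendix A. Two variational formulas

We derive (4.3). These are Rauch's formula and the formula for the hyperelliptic Bergman tau function; see [KK04].

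If $\theta_j=0$, then $B$, $B_j$, and $\Omega$ do not depend on $x_j$, and $\tau$ is regular there. Both formulas follow by differentiating (3.1) and using (3.2).

Now let $x_j$ be a junction. Write $\zeta=z-x_j$ and $\beta=\beta_{j,1/2}$. The differentials $\partial_jB(z,w)\,dz$ and $\beta(w)\beta(z)\,dz$ are holomorphic away from $x_j$. Both have the principal part $\frac12\beta(w)\zeta^{-3/2}dz$, and both have zero periods around the free arcs. Hence $\partial_jB(z,w)=\beta(z)\beta(w)$.

A direct computation gives $\partial_jB_j=\frac14(z-x_j)^{-3/2}(w-x_j)^{-3/2}$. Differentiating (3.1) therefore yields
$$\partial_jb^{ik}_{mn}=\mathbf 1_{i=j}\,m\,b^{ik}_{m+1,n}+\mathbf 1_{k=j}\,n\,b^{ik}_{m,n+1}+b^{ij}_{m,1/2}\,b^{kj}_{n,1/2}.$$
By (3.2), the right side is $\operatorname{Res}_{x_j}\beta_{i,m}\beta_{k,n}$.

For the second formula, compute the determinant in $\Omega$ using $\omega_l=(z-a)^{l-1}dz/q$. Here $a$ is a constant, equal to the current value of $x_j$. Then $\partial_j\omega_l=\frac12\omega_{l-1}$ for $l\ge2$, while
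$$\partial_j\omega_1=\frac{dz}{2\zeta q}=c_0\,\beta\,dz+\sum_{l=1}^{\nu-1}c_l\,\omega_l$$
for some constants. Since $\beta\,dz$ has zero periods, the logarithmic derivative of the determinant is $c_1$. For $\nu=1$, we set $c_1=0$.

Put $\sigma=\sum_{i\ne j}\theta_i/(x_j-x_i)$ and $b=b^{jj}_{1/2,1/2}$. Then
$$1/q=\mathrm{const}\cdot\zeta^{-1/2}(1-\sigma\zeta+\cdots),\qquad\beta=\tfrac12\zeta^{-3/2}+b\,\zeta^{-1/2}+\cdots .$$
Comparing the first two coefficients gives $-\sigma/2=b+c_1$. Thus $\partial_j\log\Omega=\sigma/2+c_1=-b$, which is $\operatorname{Res}_{x_j}\tau$ by (4.2). ∎
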